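\documentclass[12pt]{amsart}

\usepackage[headings]{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spe}{sp}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sat}{^{\mathrm{sat}}}
\newcommand{\hP}{\mathcal H}
\newcommand{\eCL}{\epsilon_{\mathrm{CL}}}
\newcommand{\ov}{\overline}
\newcommand{\ff}{\mathbf f}

\begin{document}

\title[The Lex-Plus-Power inequality: a short proof]
{A short proof of the Lex-Plus-Power inequality for local cohomology modules}
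\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caviglia and Sbarra proved that if an embedding of Hilbert functions maximizes
local cohomology, then so does its extension to a polynomial ring, and they
deduced a Lex-Plus-Power inequality for local cohomology modules. We give a
short proof of both theorems over an arbitrary field. One hyperplane section and
a comparison of partial sums take the place of distractions, polarization and
the General Restriction Theorem.
\end{abstract}

\maketitle

\section*{Introduction}

The Eisenbud-Green-Harris ({\bf EGH}) and Lex-Plus-Power ({\bf LPP}) conjectures
describe the extremal ideals among those containing a regular sequence of given
degrees. Their model is Macaulay's theorem \cite{Ma}, by which every homogeneous
ideal of $A=K[X_1,\dots,X_n]$ shares its Hilbert function with a lex-segment
ideal. For that Hilbert function, the lex-segment ideal has the largest Betti
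numbers \cite{Bi}, \cite{Hu}, \cite{Pa} and the largest local cohomology
\cite{Sb}. Clements and Lindstr\"om \cite{ClLi} extended Macaulay's theorem to
ideals containing $\mathfrak b=(X_1^{d_1},\dots,X_r^{d_r})$, where
$d_1\le\dots\le d_r$. According to {\bf EGH} \cite{EiGrHa}, an ideal $I$
containing any regular sequence $\ff$ of these degrees has the Hilbert function
of $L+\mathfrak b$ for some lex-segment ideal $L$. According to {\bf LPP}, the
Betti numbers of $I$ are at most those of $L+\mathfrak b$. Mermin and Murai
\cite{MeMu} settled the case of a monomial sequence $\ff$, and a proof of both
conjectures in characteristic zero is announced in the recent preprint
\cite{OA}, which we do not use.

The counterpart of {\bf LPP} for local cohomology is due to Caviglia and Sbarra
\cite[Theorem 4.4]{CaSb}: if an Artinian reduction of $\ff$ satisfies {\bf EGH},
then for all $i$
\[
\text{({\bf Theorem \ref{LPP}})}\qquad
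\Hilb\left(H^i_\mm(A/I)\right)\le\Hilb\left(H^i_\mm(A/(L+\mathfrak b))\right).
\]
They derive it from their main theorem \cite[Theorem 3.1]{CaSb}, which concerns
the embeddings of Hilbert functions of Caviglia and Kummini \cite{CaKu}. Suppose
that $R$ embeds into $(S,\epsilon)$ and that local cohomology never decreases in
passing from $R/J$ to $S/\epsilon(J)$. Then $R[Z]$ embeds into
$(S[Z],\epsilon_1)$, where $\epsilon_1$ is the extended embedding, and for all
homogeneous ideals $I$ of $R[Z]$ and all $i$
\[
\text{({\bf Theorem \ref{main}})}\qquad
\Hilb\left(H^i_\mm(R[Z]/I)\right)\le\Hilb\left(H^i_\mm(S[Z]/\epsilon_1(I))\right).
\]
The proof in \cite{CaSb}, which is the only one we know of, rests on two tools.
The first is a reduction to $Z$-stable ideals. It alternates distractions with
initial ideals, and it needs a termination argument and the results of \cite{Sb}
on local cohomology under polarization. The second is the General Restriction
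Theorem of \cite{CaKu}, which compares $I+(Z^j)$ with $\epsilon_1(I)+(Z^j)$ for
all $j$ and settles the cases $i=0,1$.

In this paper we show that neither tool is needed. We do not make $I$ stable,
but cut $R[Z]/I\sat$ by one regular linear form. The formula for the cohomology
of a $Z$-stable ideal then becomes an inequality, and it points in the right
direction. As for the low cohomological degrees, the case $i=0$ holds for
\emph{every} embedding, just because embeddings preserve order. This also
settles the case $i=1$, since the error term which appears there is exactly the
negative of the gap between the two sides for $i=0$.

From \cite{CaSb} we keep the plan of descending from $R[Z]$ to $R$ and comparing
two embedded ideals with the same saturation, as well as the way in which
Theorem \ref{LPP} is deduced. Our proof of Theorem \ref{main} quotes only
textbook properties of local cohomology. It applies to every embedding which
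extends $\epsilon$ in the sense of Definition \ref{extends}, so \cite{CaKu} is
needed only to supply the map $\epsilon_1$ named in the original statement. The
one further input for Theorem \ref{LPP} is the Clements-Lindstr\"om Theorem.

Section 1 contains the estimate given by a hyperplane section, and Section 2
what we need about embeddings. The main theorem is proved in Section 3 and the
Lex-Plus-Power inequality in Section 4.

\section{Hyperplane sections}

\subsection{Notation}
Throughout, $K$ is any field, $R$ and $S$ are standard graded $K$-algebras, $Z$
is a variable of degree one, and all ideals are homogeneous. We write $\mm$ for
the ideal generated by the elements of positive degree in the ring at hand, and
$I\sat=I:\mm^\infty$. For a graded module $M$ we let
\[
\Hilb(M)_j=\dim M_j,\qquad h^i(M)_j=\dim H^i_\mm(M)_j,
\]
with dimensions taken over the ground field. An inequality written without the
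index $j$ is meant for all $j\in\mathbb Z$.

We use the following standard facts, see \cite{BrSh}. Local cohomology is
computed by the \v Cech complex, so it is independent of the base ring and
commutes with localization and with field extensions. If $N$ is a finitely
generated graded module over a Noetherian $\mathbb N$-graded ring $T$, then
$H^i_\mm(N)_j$ is finitely generated over $T_0$ and vanishes for $j\gg0$
\cite[15.1.5]{BrSh}. Two ideals have the same saturation if and only if they
agree in large degrees. Finally,
\begin{equation}\label{basic}
h^0(R/I)=\Hilb(R/I)-\Hilb(R/I\sat),\qquad
h^i(R/I)=h^i(R/I\sat)\ \text{ for } i\ge1.
\end{equation}

\subsection{Specialization}
Let $u$ be a variable of degree zero and $R'=R\otimes_KK(u)$. The
\emph{specialization} of an ideal $J'$ of $R'$ is the ideal $\spe(J')$ of $R$
obtained by setting $u=0$ in $J'\cap R[u]$. The next lemma is the usual
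semicontinuity of cohomology, cf. \cite[Theorem 2.4]{Sb}. The main theorem needs
it only when $K$ is finite.

\begin{lemma}\label{special}
Let $J=\spe(J')$. Then $\Hilb(R'/J')=\Hilb(R/J)$, and $h^i(R'/J')\le h^i(R/J)$
for all $i$.
\end{lemma}

\begin{proof}
Let $N=R[u]/(J'\cap R[u])$, so that $N\otimes_{K[u]}K(u)=R'/J'$ and $N/uN=R/J$.
As $N\subseteq R'/J'$, each $N_j$ is torsion-free over $K[u]$, hence free of
finite rank. This gives the equality. The $K[u]$-module $E=H^i_\mm(N)_j$ is
finitely generated, and the cohomology sequence of
$0\to N\xrightarrow{u}N\to R/J\to0$ embeds $E/uE$ into $H^i_\mm(R/J)_j$. Thus
$h^i(R'/J')_j=\rank E\le\dim_KE/uE\le h^i(R/J)_j$.
\end{proof}

\subsection{Cutting by a linear form}
Estimates of the following kind are classical in the theory of
Castelnuovo-Mumford regularity, cf. \cite[Lecture 14]{Mu}. For part (b), see
also \cite[Lemma 2.2]{Sb2}.

\begin{proposition}\label{cut}
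Let $I$ be an ideal of $R[Z]$.

{\rm (a)} There is an ideal $J$ of $R$ such that, for all $j$ and all $i\ge1$,
\[
\Hilb(R[Z]/I\sat)_j=\sum_{k\le j}\Hilb(R/J)_k
\qquad\text{and}\qquad
h^i(R[Z]/I)_j\le\sum_{k>j}h^{i-1}(R/J)_k.
\]

{\rm (b)} If $I\sat=LR[Z]$ for an ideal $L$ of $R$, then both relations hold as
equalities with $J=L$.
\end{proposition}

\begin{proof}
Let $M=R[Z]/I\sat$. By \eqref{basic}, $h^i(R[Z]/I)=h^i(M)$ for $i\ge1$.

(a) Suppose first that $K$ is infinite. No associated prime of $M$ contains
$R[Z]_1$, so there is a linear form $l$ which lies neither in any of these
primes nor in $R_1$. Then $l$ is $M$-regular and $R[Z]/(l)\simeq R$. Hence, for
some ideal $J$ of $R$, we have an exact sequence
\[
0\longrightarrow M(-1)\xrightarrow{\ l\ }M\longrightarrow R/J\longrightarrow0.
\]
It gives the first relation, and also exact sequences
$H^{i-1}_\mm(R/J)_k\to H^i_\mm(M)_{k-1}\to H^i_\mm(M)_k$. Therefore
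$h^i(M)_{k-1}-h^i(M)_k\le h^{i-1}(R/J)_k$, and the second relation follows by
summing over $k>j$.

If $K$ is finite, extend scalars to $K(u)$, which does not change the left-hand
sides. The case just treated provides an ideal $J'$ of $R'$, and by Lemma
\ref{special} we may take $J=\spe(J')$.

(b) Here $M=R/L\otimes_KK[Z]$, which gives the first relation. The \v Cech
complex of $M$ is the tensor product over $K$ of that of $R/L$ with
$K[Z]\to K[Z,Z^{-1}]$. Hence
$H^i_\mm(M)\simeq H^{i-1}_\mm(R/L)\otimes_KZ^{-1}K[Z^{-1}]$, which gives the
second.
\end{proof}

\section{Embeddings and saturations}

We recall the terminology of \cite{CaKu} and \cite{CaSb}. Let $\hP_S$ be the set
of Hilbert functions of the ideals of $S$. An \emph{embedding} $\epsilon$ of $S$
assigns to each $H\in\hP_S$ an ideal $\epsilon(H)$ of $S$ with Hilbert function
$H$, in such a way that $H\le H'$ implies $\epsilon(H)\subseteq\epsilon(H')$.
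The ideals $\epsilon(H)$ are called \emph{embedded}. The algebra $R$ \emph{embeds
into} $(S,\epsilon)$ if $\hP_R\subseteq\hP_S$, and then we write
$\epsilon(I)=\epsilon(\Hilb(I))$ for an ideal $I$ of $R$ or of $S$. In this case
$\epsilon(R)$ contains $1$, so $\Hilb(R)=\Hilb(S)$. Consequently
$\Hilb(R/I)=\Hilb(S/\epsilon(I))$ for all ideals $I$ of $R$.

Part (a) of the next lemma also follows from \cite[Lemma 2.1]{CaKu}. Part (b) is
the form taken, for embeddings, by the familiar fact that the lexicographic
point of a Hilbert scheme has the least Hilbert function, cf. \cite{BCOS}.

\begin{lemma}\label{saturation}
Let $R$ embed into $(S,\epsilon)$.

{\rm (a)} If the Hilbert functions of two embedded ideals $L$ and $L'$ agree in
large degrees, then $L\sat=(L')\sat$.

{\rm (b)} For all ideals $I$ of $R$ we have $h^0(R/I)\le h^0(S/\epsilon(I))$.
\end{lemma}

\begin{proof}
(a) Say that they agree in degrees $\ge d$. As $\epsilon$ preserves order,
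$\epsilon(L_{\ge d})$ is contained in both $L$ and $L'$. Counting dimensions, it
equals both in degrees $\ge d$.

(b) By (a), $\epsilon(I\sat)\subseteq\epsilon(I\sat)\sat=\epsilon(I)\sat$. Hence
$\Hilb(R/I\sat)\ge\Hilb(S/\epsilon(I)\sat)$, and we conclude by \eqref{basic}.
\end{proof}

To pass to $R[Z]$ we apply $\epsilon$ to one coefficient at a time, as in
\cite[Remark 2.2]{CaKu2} and \cite[Proposition 2.6]{CaSb}.

\begin{lemma}\label{adjoin}
If $R$ embeds into $(S,\epsilon)$, then $\hP_{R[Z]}\subseteq\hP_{S[Z]}$.
\end{lemma}

\begin{proof}
Given an ideal $I$ of $R[Z]$, let $I_{\langle h\rangle}\subseteq R$ be the ideal
of the coefficients of $Z^h$ in those elements of $I$ whose degree in $Z$ is at
most $h$. These ideals increase with $h$, and filtering $I_j$ by the degree in
$Z$ shows that $\Hilb(I)_j=\sum_h\Hilb(I_{\langle h\rangle})_{j-h}$. So
$\bigoplus_h\epsilon(I_{\langle h\rangle})Z^h$ is an ideal of $S[Z]$ with the
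Hilbert function of $I$.
\end{proof}

\begin{definition}\label{extends}
An embedding of $S[Z]$ \emph{extends} the embedding $\epsilon$ of $S$ if, for
every ideal $P$ in its image, $P\sat=LS[Z]$ for some ideal $L$ in the image of
$\epsilon$.
\end{definition}

\begin{example}\label{examples}
(a) The embedding $\epsilon_1$ of $S[Z]$ in \cite[Theorem 3.1]{CaSb} is the one
that Caviglia and Kummini attach to an arbitrary $(S,\epsilon)$, see
\cite[Theorem 3.3 and Lemma 4.1]{CaKu}. By construction
\cite[Remark 2.3]{CaKu2}, each ideal in its image has the form
\begin{equation}\label{shape}
P=\bigoplus_{h\ge0}L_{\langle h\rangle}Z^h,\qquad\text{with }
L_{\langle h\rangle}\text{ embedded and }\
\mm_SL_{\langle h+1\rangle}\subseteq L_{\langle h\rangle}\subseteq
L_{\langle h+1\rangle}.
\end{equation}
Any embedding with this property extends $\epsilon$. Indeed, the ideals
$L_{\langle h\rangle}$ stabilize at some $L=L_{\langle e\rangle}$, and
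$\mm_S^eL\subseteq L_{\langle0\rangle}$. So
$LS[Z]/P=\bigoplus_{h<e}(L/L_{\langle h\rangle})Z^h$ has finite length. Since
$LS[Z]:Z=LS[Z]$, the ideal $LS[Z]$ is saturated, and therefore equals $P\sat$.

(b) Fix $d_1\le\dots\le d_r$ and let
$S_{[m]}=K[X_1,\dots,X_m]/(X_1^{d_1},\dots,X_r^{d_r})$ for $m\ge r$. The
Clements-Lindstr\"om Theorem \cite{ClLi} says that every element of
$\hP_{S_{[m]}}$ is attained by the image of a lex-segment ideal, where
$X_1>\dots>X_m$. In each degree these images form a chain, so they are the
embedded ideals of an embedding $\eCL$ of $S_{[m]}$. Let now $Z=X_{m+1}$. If
$w>v$ are monomials of the same degree in $X_1,\dots,X_m$, then $wZ^h>vZ^h$.
Moreover $X_ivZ^h>vZ^{h+1}$ for every monomial $v$ and all $i\le m$. Hence the
image of a lex-segment ideal in $S_{[m+1]}=S_{[m]}[Z]$ has the form
\eqref{shape}, and the embedding $\eCL$ of $S_{[m+1]}$ extends that of
$S_{[m]}$.
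\end{example}

\section{The main theorem}

As in \cite{CaSb}, the triple $(R,S,\epsilon)$ is called \emph{cohomology
extremal} if $R$ embeds into $(S,\epsilon)$ and $h^i(R/J)\le h^i(S/\epsilon(J))$
for all ideals $J$ of $R$ and all $i$. By Example \ref{examples} (a), the
following statement contains \cite[Theorem 3.1]{CaSb}.

\begin{theorem}\label{main}
If $(R,S,\epsilon)$ is cohomology extremal, then so is $(R[Z],S[Z],\epsilon_1)$,
for every embedding $\epsilon_1$ of $S[Z]$ which extends $\epsilon$.
\end{theorem}

Induction gives the version for several variables, which we use in Section 4.

\begin{corollary}\label{several}
Let $(R,S,\epsilon_0)$ be cohomology extremal and, for $k=1,\dots,m$, let
$\epsilon_k$ be an embedding of $S[Z_1,\dots,Z_k]$ which extends
$\epsilon_{k-1}$. Then $(R[Z_1,\dots,Z_m],S[Z_1,\dots,Z_m],\epsilon_m)$ is
cohomology extremal.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
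By Lemma \ref{adjoin}, $R[Z]$ embeds into $(S[Z],\epsilon_1)$. Let $I$ be an
ideal of $R[Z]$ and $P=\epsilon_1(I)$. Lemma \ref{saturation} (b), applied to
$\epsilon_1$, gives the case $i=0$:
\[
\delta_j:=h^0(S[Z]/P)_j-h^0(R[Z]/I)_j\ge0\qquad\text{for all } j.
\]

Choose $J\subseteq R$ as in Proposition \ref{cut} (a), write $P\sat=LS[Z]$ with
$L$ embedded, and let $c_k=\Hilb(R/J)_k-\Hilb(S/L)_k$. Since $R[Z]/I$ and
$S[Z]/P$ have the same Hilbert function, Proposition \ref{cut} and \eqref{basic}
yield
\[
\sum_{k\le j}c_k=\Hilb(R[Z]/I\sat)_j-\Hilb(S[Z]/P\sat)_j=\delta_j.
\]
Now $\delta_j=0$ for $j\gg0$. It follows that $c_k=0$ for $k\gg0$ and that
$\sum_{k>j}c_k=-\delta_j$ for all $j$. In particular $\epsilon(J)\sat=L\sat$ by
Lemma \ref{saturation} (a), and so by \eqref{basic}
\[
h^0(S/\epsilon(J))_k=h^0(S/L)_k+c_k,\qquad
h^i(S/\epsilon(J))_k=h^i(S/L)_k\ \text{ for } i\ge1.
\]
Let $i\ge1$. We apply in turn the choice of $J$, the hypothesis, and the last
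identities together with Proposition \ref{cut} (b) for $P$, and obtain
\begin{align*}
h^i(R[Z]/I)_j&\le\sum_{k>j}h^{i-1}(R/J)_k\\
&\le\sum_{k>j}h^{i-1}(S/\epsilon(J))_k
=\begin{cases}
h^1(S[Z]/P)_j-\delta_j&\text{if } i=1,\\
h^i(S[Z]/P)_j&\text{if } i>1.
\end{cases}
\end{align*}
As $\delta_j\ge0$, the theorem follows.
\end{proof}

\begin{remark}
The inequality in cohomological degree $i$ uses the hypothesis only in degree
$i-1$, and in degree $0$ the hypothesis is automatic by Lemma \ref{saturation}
(b). Thus, as soon as $R$ embeds into $(S,\epsilon)$, the proof gives
\[
0\le h^0(S[Z]/P)-h^0(R[Z]/I)\le h^1(S[Z]/P)-h^1(R[Z]/I).
\]
\end{remark}

\section{The Lex-Plus-Power inequality for local cohomology}

Let $\ff=f_1,\dots,f_r$ be forms of degrees $d_1\le\dots\le d_r$ in
$A=K[X_1,\dots,X_n]$ such that $\ff,X_{r+1},\dots,X_n$ is a regular sequence.
This is the setting of \cite[Section 4]{CaSb}. Over an infinite field, it can be
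arranged for any regular sequence $\ff$ by a change of coordinates. Let
$\ov\ff$ be the sequence obtained from $\ff$ by setting $X_{r+1}=\dots=X_n=0$,
and let
\[
R=A/(\ff),\qquad \ov R=K[X_1,\dots,X_r]/(\ov\ff),\qquad
S=S_{[n]}=A/(X_1^{d_1},\dots,X_r^{d_r}).
\]
To say that $\ov\ff$ satisfies {\bf EGH} is to say that $\ov R$ embeds into
$(S_{[r]},\eCL)$.

\begin{theorem}\label{LPP}
If $\ov\ff$ satisfies {\bf EGH}, then $R$ embeds into $(S,\eCL)$ and, for all
ideals $I$ of $R$ and all $i$,
\[
\Hilb\left(H^i_\mm(R/I)\right)\le\Hilb\left(H^i_\mm(S/\eCL(I))\right).
\]
\end{theorem}

\begin{proof}
The rings $\ov R$ and $S_{[r]}$ are Artinian, so their quotients have
$h^0=\Hilb$ and no higher cohomology. Hence $(\ov R,S_{[r]},\eCL)$ is cohomology
extremal. By Corollary \ref{several} and Example \ref{examples} (b), so is
$(T,S,\eCL)$, where $T=\ov R[X_{r+1},\dots,X_n]=A/(\ov\ff)$.

It remains to degenerate $\ff$ to $\ov\ff$. Let $\sigma$ be the
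$K(u)$-automorphism of $A'=A\otimes_KK(u)$ which fixes $X_1,\dots,X_r$ and
multiplies the other variables by $u$. Let $\widetilde I\subseteq A$ be the
preimage of $I$, and $Q=\spe(\sigma(\widetilde IA'))$. Each $\sigma(f_k)$ lies in
$A[u]$ and becomes $\ov{f_k}$ at $u=0$, so $Q$ contains $\ov\ff$ and
$A/Q=T/QT$. Neither the field extension nor $\sigma$ affects $\Hilb$ or $h^i$,
and thus Lemma \ref{special} gives
\[
\Hilb(R/I)=\Hilb(T/QT),\qquad h^i(R/I)\le h^i(T/QT).
\]
The complete intersections $R$ and $T$ have the same Hilbert function, hence so
do $I$ and $QT$. Therefore $\Hilb(I)\in\hP_T\subseteq\hP_S$ and
\[
h^i(R/I)\le h^i(T/QT)\le h^i(S/\eCL(QT))=h^i(S/\eCL(I)).\qedhere
\]
\end{proof}

\begin{remark}
For $\ff=X_1^{d_1},\dots,X_r^{d_r}$ we have $\ov R=S_{[r]}$, so the hypothesis
holds and we recover \cite[Theorem 3.4]{CaSb}. For $r=0$ we obtain Sbarra's
theorem on lex-segment ideals \cite[Theorem 5.4]{Sb}, in every characteristic,
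with Macaulay's theorem as the only combinatorial input.
\end{remark}

\end{document}
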